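# Exact Bound for the Superconducting Phase of the 2D Hubbard Model: Doping Dependence of $T_c$ near Half Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The doping dependence of $T_c$ in the nearest-neighbor Hubbard model on the square lattice is studied without approximation. For every interaction $U$ and every pairing symmetry we prove that $T_c$ vanishes as the doping $x$ tends to zero, at least as fast as $t\,[\ln(1/|x|)]^{-1/8}$. Above a temperature of this order all local pair susceptibilities are finite. Thus, if the model superconducts at a positive temperature, it has an *underdoped* regime and its *optimal doping* is not zero. The proof rests on the non-Abelian pseudospin symmetry at half filling and needs no Mott gap.

---

The transition temperature of the cuprates falls as the hole concentration is reduced below its optimal value. Short quasiparticle lifetimes, competing magnetic order and the small superfluid density of a doped Mott insulator have all been held responsible. It is therefore useful to know whether this decrease is an exact property of the Hubbard model, particularly at intermediate coupling, where there is no small parameter.

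Grabowski *et al.* [1] solved the fluctuation exchange (FLEX) equations at $U=4t$. They found a maximum of $T_c$ at $x=0.13$ and attributed the decrease at smaller $x$ to quasiparticle damping. Later results depend on the approximation. Diagrammatic extensions of dynamical mean-field theory give a dome [2], while paramagnetic cluster calculations at moderate $U$ find superconductivity even at half filling [3].

The known exact results do not decide the question. Koma and Tasaki [4] bounded pair correlations by a power law, but its exponent is of order $T/t$ and allows a Kosterlitz–Thouless phase at any doping. The bound on $T_c$ from the optical sum rule [5] vanishes for an empty band, but not at $x=0$. At half filling, Kubo and Kishi [6] bounded the on-site pair susceptibility, and Fauseweh [7] recently excluded superconducting long-range order in the ground state for all $U>0$. Grover [8] proved a Mott gap for $U>8(1+\sqrt2)t\approx19t$.

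Here we prove that $T_c(x)\to0$ as $x\to0$ for the Hamiltonian of Ref. [1] at every $U$, with an explicit rate. For attractive $U$ such a suppression has long been expected from Polyakov's renormalization argument [9,10].

We write a rotation about one axis as a commutator of rotations about the other two, spread over many length scales. This mechanism underlies the recent proof of exponential decay in classical $O(n)$ models [11], which has been extended to small anisotropy [12]. The proof in Ref. [11] uses pinned boundary spins and ferromagnetic correlation inequalities, which are not available for doped fermions. We replace them by operator identities.

We consider an even square torus with $V$ sites and

$$
H=-t\sum_{\langle rr'\rangle\sigma}(c^\dagger_{r\sigma}c_{r'\sigma}+{\rm h.c.})+U\sum_r(n_{r\uparrow}-\tfrac12)(n_{r\downarrow}-\tfrac12)-\mu(\hat N-V). \tag{1}
$$

The Gibbs state at $T=1/\beta$ is $\langle\cdot\rangle$, and $x=1-\langle\hat N\rangle/V$. Distances are taken in the maximum norm. The letters $C,c$ denote positive absolute constants, which may change from line to line, and $X\lesssim Y$ means $X\le CY$. A *pair operator* is any operator of finite range that changes $\hat N$ by $\pm2$.

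**Theorem.** *Let $U$ be real, $t,T>0$ and $\eta\ge1$, and suppose that*

$$
|x|\le\exp\!\left[-C\eta\,(1+t/T)^8-C|U|/T\right]. \tag{2}
$$

*If $A$ is a pair operator supported near the origin and $B$ is any operator supported near $r\neq0$, then*

$$
|\langle AB\rangle|\le C'\,\|A\|\,\|B\|\,|r|^{-\eta}. \tag{3}
$$

*The constant $C'$ depends only on $\eta$, $t/T$ and the ranges of $A$ and $B$.*

Define $T_c(x)$ as the supremum of the temperatures at which $\sum_r|\langle\Delta_0^\dagger\Delta_r\rangle|$ is unbounded, for some pair operator $\Delta$ and some sequence of tori with dopings tending to $x$. Put $T_c=0$ if there is no such temperature. When this sum is bounded, the pair structure factor and the static pair susceptibility are bounded at every wave vector. Any Kosterlitz–Thouless superconductor therefore lies below $T_c$. Taking $\eta=3$ gives $T_c(0)=0$ and, for $|x|\le c$,

$$
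T_c(x)\le\frac{C\,t}{[\ln(1/|x|)]^{1/8}}+\frac{C\,|U|}{\ln(1/|x|)} . \tag{4}
$$

To prove the theorem we show *(i)* that local pseudospin rotations obey an integration by parts formula with controlled fluctuations, *(ii)* that for small $\mu$ a phase twist across an annulus is represented by an operator of small variance, *(iii)* that nested annuli then give (3), and *(iv)* that small doping implies small $\mu$.

***(i)*** The pseudospin [13] is $S_r^+=(-1)^{r_1+r_2}c^\dagger_{r\uparrow}c^\dagger_{r\downarrow}$, $S^3_r=(n_r-1)/2$. The interaction commutes with each $\mathbf S_r$. The hopping term $H_b$ on a bond $b=(r,r')$ commutes with $\mathbf S_r+\mathbf S_{r'}$. Hence $H=H_0-2\mu\sum_rS^3_r$, with $H_0$ invariant under SU(2).

For a function $f$ with values in $\mathbb R^3$ let

$$
\delta_fZ=i\Big[\sum_rf_r\cdot\mathbf S_r,Z\Big],\qquad\text{so that}\qquad[\delta_f,\delta_g]=-\delta_{f\times g}.
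$$

Constant vectors, such as the unit vectors $e_1,e_2,e_3$, generate global rotations. We write $X\circ Z=(XZ+ZX)/2$ and $\nabla_bf=f_{r'}-f_r$, and we locate a bond at its first site. Until step *(iv)* we fix an integer $M$ and assume

$$
\xi=1+\beta t,\qquad M\ge C\xi^8,\qquad L=4^M,\qquad\beta|\mu|\le L^{-3}. \tag{5}
$$

We write $O=\mathcal O_r(\lambda)$ if $O=\sum_{n\ge1}O_n$, where $O_n$ is even in the fermions, is supported within distance $n\xi$ of $r$, and has $\|O_n\|\lesssim\lambda e^{-cn}$. For a function $u$ put $u^*(r)=\max_{r'}|u_{r'}|(1+|r-r'|/\xi)^{-10}$. Counting the sites that contribute to a commutator with $O_n$ gives, for $O=\mathcal O_r(\lambda)$,

$$
\begin{gathered}
\delta_gO=\mathcal O_r(\xi^2\lambda g^*),\qquad \delta_gO-\delta_{g_r}O=\mathcal O_r\big(\xi^3\lambda(\nabla g)^*\big),\\
\Big[\sum_{r'}\mathcal O_{r'}(u_{r'}),O\Big]=\mathcal O_r(\xi^2\lambda u^*).
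\end{gathered} \tag{6}
$$

Here $\delta_{g_r}$ is the global rotation with the constant vector $g_r$.

Let $\Phi(Z)=\int p(\tau)e^{i\tau H}Ze^{-i\tau H}d\tau$ with $p(\tau)=(2/\pi\beta)\ln\coth(\pi|\tau|/2\beta)$. This probability density has Fourier transform $\tanh(\beta\nu/2)/(\beta\nu/2)$ [14]. Comparing matrix elements in an eigenbasis of $H$ gives, for every operator $Z$,

$$
\langle\delta_fZ\rangle=\langle s_f\circ Z\rangle,\qquad s_f=\beta\,\Phi(\delta_fH). \tag{7}
$$

This is a quantum form of the local Ward identities [15].

We use the Lieb–Robinson bound [16] in the following form. An operator of norm one and definite fermion parity on a bond, evolved for a time $\tau$, is within $Ce^{Ct|\tau|-d}$ of an operator of the same parity and range $d$. On-site terms do not affect the constants, since they can be removed in the interaction picture. Because $p$ decays exponentially, $\Phi$ maps an even bond operator of norm $\lambda$ to $\mathcal O_b(\lambda)$.

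Let $\Phi_0$ be the same average for $H_0$. Define $\mathbf j_b=\beta\Phi_0(i[\mathbf S_{r'},H_b])=\mathcal O_b(\xi)$ and $j(h)=\sum_bh_b\cdot\mathbf j_b$. The evolutions under $H$ and $H_0$ differ by a rotation about $e_3$ through the angle $2\mu\tau$. Therefore

$$
s_f=j(\nabla f)+\sum_r\mathcal O_r(\xi L^{-3}|f_r|), \tag{8}
$$

and the last sum is absent if $f$ is parallel to $e_3$. Since $\mathbf j_b$ is a vector under global rotations, (6) gives

$$
\delta_g\,j(h)=j(h\times g)+\sum_b\mathcal O_b\big(\xi^4|h_b|(\nabla g)^*\big). \tag{9}
$$

For the rest of *(i)* and in *(ii)*, $E$ is any state that obeys (7), with these same operators $s_f$, for the functions $f$ that occur. We put $\|Z\|_2^2=E[Z^\dagger Z]$ and

$$
N(f,g)=s_f\circ s_g-\delta_gs_f .
$$

Apply (7) twice and use $(X\circ X')\circ Z-X\circ(X'\circ Z)=\frac14[X',[X,Z]]$. The result is

$$
E[N(f,g)\circ Z]=E\Big[\delta_f\delta_gZ+\tfrac14[s_f,[s_g,Z]]\Big]. \tag{10}
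$$

An *$\ell$-bump*, for $2^M\le\ell\le L$, is a function $f=\varphi e$ with a fixed vector $|e|\le1$, where $\varphi$ is supported in a square of side $\lesssim\ell$, $|\varphi|\lesssim1$ and $|\nabla\varphi|\lesssim1/\ell$. By (8), $s_f$ is then a sum of $\lesssim\ell^2$ terms $\mathcal O_r(\xi/\ell)$. Let $f'$ be an $\ell'$-bump with $\ell'\ge\ell$, and let $d$ be the distance between the two squares. Equations (6), (8) and (9) give

$$
\|\delta_fs_{f'}-j(\nabla f'\times f)\|+\|[s_f,s_{f'}]\|\lesssim\xi^4\frac{\ell}{\ell'}(1+d/\xi)^{-5}. \tag{11}
$$

We need three estimates in the state $E$. The first concerns the moments of $s=s_f$. Put $\kappa=\|\delta_fs\|$. Then $E[s^2]=E[\delta_fs]\le\kappa$ and $E[s^4]=E[\delta_f(s^3)]\le2\kappa E[s^4]^{1/2}+\kappa^2$. Hence

$$
\|s\|_2^2\le\kappa,\qquad\|s^2\|_2\le3\kappa . \tag{12}
$$

For a bump $\nabla f\times f=0$, so $\kappa\lesssim\xi^4$ by (11).

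The second is a bound of Mermin–Wagner type. If $O=\mathcal O_r(\lambda)$ and $g$ is a constant unit vector or a bump, then

$$
|E[\delta_gO]|\lesssim\lambda\,\xi^4/M . \tag{13}
$$

By (6), replacing a bump by its value at $r$ costs only $\lambda\xi^3/\ell$, so let $g$ be constant. The operator $\sum_k\delta_{e_k}^2$ represents the Laplacian on ${\rm SU}(2)=S^3$. The gradient of its Green function has an inverse-square singularity and is integrable. Averaging the global rotations of $O$ with this gradient gives an operator $O'=\mathcal O_r(\lambda)$ with $\delta_gO=\sum_k\delta_{e_k}^2O'$.

Now take $f=\varphi e_k$. At distance $\rho$ from $r$, let $\varphi=1$ for $\rho\le2^M$, $\varphi=2-M^{-1}\log_2\rho$ for $2^M\le\rho\le L$, and $\varphi=0$ beyond. Then $(\nabla\varphi)^*\lesssim1/[M\max(\rho,2^M)]$, so (6), (8) and (9) give $\kappa\lesssim\xi^4/M$. By (7) and (12),

$$
|E[\delta_f^2O']|=\big|E[s\circ(s\circ O')]-E[(\delta_fs)\circ O']\big|\le3\kappa\|O'\|.
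$$

Finally $\|\delta_f^2O'-\delta_{e_k}^2O'\|\lesssim\lambda\xi^4e^{-c2^M/\xi}$, because only the $O'_n$ with $n\xi>2^M$ contribute. This proves (13).

The third estimate, for the bumps in (11), is

$$
\|\delta_fs_{f'}\|_2\lesssim\xi^4\frac{\ell}{\ell'}(1+d/\xi)^{-5}. \tag{14}
$$

On the support of $f$, the gradient $\nabla f'$ equals $\ell/\ell'$ times the gradient of an $\ell$-bump, obtained by subtracting a constant from $f'$ and cutting off. By (11) it is thus enough to show $\|j(\nabla f\times g)\|_2\lesssim\xi^4$ for two $\ell$-bumps $f,g$ in one square.

Put $z=\|s_fs_g\|_2$ and $D=[s_g,s_f]$. By (11) and (12),

$$
z^2=E[s_f^2s_g^2]+E[Ds_fs_g]+E[s_fDs_g]\lesssim\xi^8+\xi^4z,
$$

so $\|s_f\circ s_g\|_2\lesssim\xi^4$. Let $m$ be the maximum of $\|u\|_2$ over $u=j(\nabla f\times g)$. Here $f=\varphi e$ and $g=\varphi'e'$ with $|e|,|e'|\le1$, and $\varphi,\varphi'$ are supported in the square, are bounded by $1/2$, and have gradients bounded by $1/\ell$. This family is closed under $\nabla f\times g\mapsto(\nabla f\times g)\times g$, because

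$$
(\nabla f\times g)\times g=\nabla(\varphi\,e\times e')\times(\varphi'^2e').
$$

Hence $\|\delta_gu\|_2\le m+C\xi^4$ by (9). Equations (10) and (7) with $Z=u$ give

$$
E[(\delta_gs_f)\circ u]=E[(s_f\circ s_g)\circ u]-E[s_f\circ\delta_gu]-\tfrac14E\big[[s_f,[s_g,u]]\big].
$$

By (11), the left side differs from $E[u^2]$ by at most $C\xi^4m$. Up to constants, the terms on the right are bounded by $\xi^4m$, $\xi^2(m+\xi^4)$ and $\xi^7/\ell$, the last by (6). Thus $m^2\lesssim\xi^4m+\xi^7$, which proves (14).

***(ii)*** Consider a square annulus of inner radius $Kw$ and width $w\ge L$, with $K\ge1$. Let $a$ equal $1$ inside it and $0$ outside, and interpolate linearly in the radius, so that $|\nabla a|\le1/w$. There are $\lesssim Kw^2$ sites within distance $CL$ of the annulus. We abbreviate $\delta_a=\delta_{ae_3}$ and $s_a=s_{ae_3}=\sum_b(\nabla_ba)j_b^3$.

For a scale $\ell$ let $\gamma_y(r)=(1-|r-y|/\ell)_+$ and $\theta_y(r)=\min\{1,(3-|r-y|/\ell)_+\}$. Put

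$$
\chi(r-r')=\frac{\sum_y\theta_y(r)\gamma_y(r')}{\sum_y\gamma_y(0)},\qquad\Gamma(r,r')=(a_r-a_{r'})\,\chi(r-r').
$$

The function $\chi$ is even and equals $1$ for $|r-r'|\le\ell$, so $\Gamma$ is antisymmetric. Writing $a_r-a_{r'}=(a_r-a_y)-(a_{r'}-a_y)$ under the sum yields

$$
\tfrac12\Gamma(r,r')\,(e_1\otimes e_2-e_2\otimes e_1)=\sum_\alpha c_\alpha\,f_\alpha(r)\otimes g_\alpha(r'). \tag{15}
$$

Here $f_\alpha,g_\alpha$ are $\ell$-bumps centered at $y$, there are four indices $\alpha$ for each site $y$ near the annulus, and $|c_\alpha|\lesssim1/(w\ell)$. Define

$$
Y_\ell=s_a+\sum_\alpha c_\alpha N(f_\alpha,g_\alpha),\qquad
\mathcal G_\ell=\sum_\alpha c_\alpha\Big(\delta_{f_\alpha}\delta_{g_\alpha}+\tfrac14[s_{f_\alpha},[s_{g_\alpha},\,\cdot\,]]\Big). \tag{16}
$$

The operator $Y_\ell$ is Hermitian. It commutes with $\hat N$, because (15) is invariant under rotations about $e_3$. By (7) and (10),

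$$
E[Y_\ell\circ Z]=E[(\delta_a+\mathcal G_\ell)Z]. \tag{17}
$$

The non-Abelian algebra now produces two cancellations. First, on a bond $b=(r,r')$, Eq. (15) gives

$$
\sum_\alpha c_\alpha\nabla_bf_\alpha\times g_\alpha(r)=\Gamma(r',r)e_3=(\nabla_ba)e_3 .
$$

By (8) and (9), the leading part of $\sum_\alpha c_\alpha\delta_{g_\alpha}s_{f_\alpha}$ is therefore exactly $s_a$, and

$$
Y_\ell=\sum_\alpha c_\alpha\,s_{f_\alpha}\circ s_{g_\alpha}+\sum_r\mathcal O_r\Big(\frac{\xi^4}{w\ell}\Big), \tag{18}
$$

where $r$ runs over the sites near the annulus.

Second, let $O=\mathcal O_r(\lambda)$ and $\tilde a=a-a_r$. Then

$$
(\delta_{\tilde ae_3}+\mathcal G_\ell)O=\delta_{e_2}\delta_{\tilde ae_1}O-\delta_{e_1}\delta_{\tilde ae_2}O+\mathcal O_r\Big(\frac{\xi^6\lambda}{w\ell}\Big). \tag{19}
$$

To see this, consider first the parts $O_n$ with $2n\xi\le\ell$, on which $\chi=1$. Rotations at different sites commute and $\Gamma$ is antisymmetric, so on these parts

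$$
\sum_\alpha c_\alpha\delta_{f_\alpha}\delta_{g_\alpha}=\delta_{\tilde ae_1}\delta_{e_2}-\delta_{e_1}\delta_{\tilde ae_2}.
$$

The relation $[\delta_{\tilde ae_1},\delta_{e_2}]=-\delta_{\tilde ae_3}$ then gives the main terms of (19). On the remaining parts, each rotation term is $\lesssim(n\xi)^5\|O_n\|/w\le2(n\xi)^6\|O_n\|/(w\ell)$. By (6), the double commutators in $\mathcal G_\ell$ have total size $\lesssim\ell^2(w\ell)^{-1}(\xi^3/\ell)^2\lambda$. Both belong to the remainder.

It follows from (6) and (19) that $\mathcal G_\ell O=\mathcal O_r(\xi^5\lambda/w)$. For $O=j_b^k$ we can do better by commuting the global rotations to the right, where they only mix the components of $\mathbf j_b$. Hence, for a unit vector $e$ and an $\ell'$-bump $f'$,

$$
\delta_{\tilde ae}\,j^k_b=\mathcal O_b\Big(\frac{\xi^4}{w}\Big),\qquad
\mathcal G_\ell\,j^k_b=\mathcal O_b\Big(\frac{\xi^4}{w}\Big),\qquad
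\mathcal G_\ell\,s_{f'}=\sum_r\mathcal O_r\Big(\frac{\xi^4}{w\ell'}\Big), \tag{20}
$$

with $\lesssim\ell'^2$ terms in the last sum.

We claim that different scales are almost orthogonal:

$$
|E[Y_\ell\circ Y_{\ell'}]|\lesssim K\xi^8\Big(\frac1M+\frac\ell{\ell'}\Big),\qquad\ell\le\ell'. \tag{21}
$$

Apply (17) at the smaller scale, with $Z=Y_{\ell'}$. In $\mathcal G_\ell Y_{\ell'}$ insert (18), whose coefficients satisfy $\sum_{\alpha'}|c_{\alpha'}|\lesssim Kw/\ell'$. Each term of $\mathcal G_\ell$ is a product of two derivations, so there are four kinds of contributions.

(a) The term $E[\delta_aY_{\ell'}]$ equals $E[Y_{\ell'}\circ s_a]=\sum_b(\nabla_ba)E[(\delta_a+\mathcal G_{\ell'})j_b^3]$. Since $\delta_{e_3}j^3_b=0$, we may replace $\delta_a$ by $\delta_{\tilde ae_3}$. By (19), (20) and (13), each expectation is $\lesssim\xi^8/(wM)$. The sum is $\lesssim K\xi^8/M$.

(b) The action of $\mathcal G_\ell$ on the remainder in (18) has norm $\lesssim K\xi^9/\ell'\lesssim K\xi^8/M$.

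(c) Suppose both derivations act on one factor of a product $s_{f'}\circ s_{g'}$. This gives $E[(\mathcal G_\ell s_{f'})\circ s_{g'}]=E[\delta_{g'}\mathcal G_\ell s_{f'}]$, or the same with $f'$ and $g'$ exchanged. By (20) and (13) it is $\lesssim\xi^8\ell'/(wM)$. The sum over $\alpha'$ is $\lesssim K\xi^8/M$.

(d) Suppose one derivation acts on each factor. This gives $c_\alpha E[(\delta_{f_\alpha}s_{f'})\circ(\delta_{g_\alpha}s_{g'})]$, the analogous term with $[s_{f_\alpha},s_{f'}]$ and $[s_{g_\alpha},s_{g'}]$, and the terms with $f_\alpha$ and $g_\alpha$ exchanged. By Cauchy–Schwarz, (11) and (14), their sum over $\alpha$ is

$$
\lesssim\ell'^2(w\ell)^{-1}\xi^8(\ell/\ell')^2=\xi^8\ell/w .
$$

The sum over $\alpha'$ is $\lesssim K\xi^8\ell/\ell'$.

This proves (21). Let $Y$ and $\mathcal G$ be the averages of $Y_\ell$ and $\mathcal G_\ell$ over the $M$ scales $\ell=2^{M+1},\dots,2^{2M}$. Summing (21) gives the central estimate

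$$
E[Y^2]\lesssim K\xi^8/M . \tag{22}
$$

***(iii)*** Choose $K=8\eta$ and $M=\lceil CK\xi^8\rceil$, with $C$ so large that (22) gives $E[Y^2]\le1/4$. Let $\|A\|=\|B\|=1$ and $R=|r|$. We may take $R$ large at fixed $\eta$, $\xi$ and ranges, since smaller $R$ are covered by $C'$.

Place annuli around the origin with inner radii $R_k=(1+2/K)^{k-1}\sqrt R$ and widths $R_k/K$, for as long as they stay within radius $R/2$. Their number $n$ satisfies $(K/5)\ln R\le n\le K\ln R$, and the gaps between them are at least $\sqrt R/K$. Let $a_k$, $Y^{(k)}$ and $\mathcal G^{(k)}$ belong to the $k$th annulus, and put $F_k=Y^{(k)}\cdots Y^{(1)}$, $F_0=1$.

For large $R$ we have $\|Y^{(k)}\|\le R^3$, so $\|F_k\|\le e^{3K\ln^2R}$. Tails that cross a gap carry a factor $e^{-c\sqrt R/(K\xi)}$. Terms containing such a tail therefore total at most $e^{-R^{2/5}}$, and we call them negligible.

Consider the state

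$$
E[Z]=\frac{\langle F_{k-1}^\dagger ZF_{k-1}\rangle}{\langle F_{k-1}^\dagger F_{k-1}\rangle}.
$$

The proof of (22) for the $k$th annulus uses (7) only for $f=a_ke_3$ and for bounded $f$ supported within $CL$ of that annulus. For these $f$, both $[s_f,F_{k-1}]$ and $\delta_fF_{k-1}$ are negligible. For $f=a_ke_3$ this holds because $F_{k-1}$ commutes with $\hat N$ and $a_k=1$ inside the annulus.

If $\langle F_{k-1}^\dagger F_{k-1}\rangle\ge e^{-R^{1/4}}$, the state $E$ therefore obeys (7) up to an error $e^{-R^{1/3}}\|Z\|$. All operator norms and numbers of terms in *(i)* and *(ii)* are bounded by a fixed power of $R$. These errors thus affect only the absolute constant in (22), and our choice of $M$ allows for that. If instead $\langle F_{k-1}^\dagger F_{k-1}\rangle<e^{-R^{1/4}}$, we use the norm of $Y^{(k)}$. In both cases

$$
\langle F_k^\dagger F_k\rangle\le\tfrac14\langle F_{k-1}^\dagger F_{k-1}\rangle+R^6e^{-R^{1/4}} . \tag{23}
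$$

On the other hand, $\delta_{a_k}(AB)=\pm iAB$, since $a_k$ equals $1$ on the support of $A$ and $0$ on that of $B$. For $Z=ABF_{k-1}$, both $[Y^{(k)},Z]$ and $\mathcal G^{(k)}Z$ are negligible. Equation (17) in the Gibbs state then gives

$$
\langle ABF_k\rangle=\pm i\langle ABF_{k-1}\rangle
$$

up to a negligible error. Iterating and using Cauchy–Schwarz and (23), we obtain

$$
|\langle AB\rangle|\le\langle F_n^\dagger F_n\rangle^{1/2}+e^{-R^{1/3}}\le2^{-n}+e^{-R^{1/5}}\le2R^{-\eta}.
$$

Thus (3) holds whenever $\beta|\mu|\le2^{-6M}$, uniformly in $U$ and in the volume.

***(iv)*** It remains to pass from $\mu$ to $x$, which requires a lower bound on the compressibility. Assume $\beta|\mu|\le1$, and put $\zeta=1+\beta(t+|U|)$ and $c_r=c_{r\uparrow}$. Following Hastings [17], we filter $c_r^\dagger$ with the Fermi function $n_F$ of the energy transfer:

$$
\psi_r=\tfrac12c_r^\dagger-\tfrac\beta4\Phi([H,c_r^\dagger]).
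$$

In an eigenbasis one finds $\langle c_r^\dagger Z\rangle=\langle\{\psi_r,Z\}\rangle$ for all $Z$. The operator $\psi_r$ is the odd analogue of $\mathcal O_r(\zeta)$. Hence $P_r=c_r^\dagger c_r-\{\psi_r,c_r\}=\mathcal O_r(\zeta)$, and

$$
\langle P_rZ\rangle=-\langle c_r[\psi_r,Z]\rangle .
$$

Let $P=\sum_rP_r$. The choice $Z=1$ gives $\langle P\rangle=0$. The choice $Z=P^\dagger$ gives $\langle PP^\dagger\rangle\lesssim V\xi^2\zeta^2$, by the counting used in (6). The choice $Z=\hat N$ gives

$$
\langle P_r\hat N\rangle=\langle c_r\psi_r\rangle=\int n_F(\nu)[1-n_F(\nu)]\,\varrho(d\nu),
$$

where $\varrho$ is the local one-particle spectral measure. It has total weight one, and its second moment is at most $2\|[H,c_r^\dagger]\|^2\lesssim(\zeta/\beta)^2$. Since $n_F(1-n_F)\ge e^{-\beta|\nu|}/4$, Jensen's inequality bounds the integral below by $e^{-C\zeta}$. By Cauchy–Schwarz,

$$
\langle\hat N^2\rangle-\langle\hat N\rangle^2\ge\frac{|\langle P\hat N\rangle|^2}{\langle PP^\dagger\rangle}\ge Ve^{-C\zeta}.
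$$

The left side equals $-TV\,\partial x/\partial\mu$. The doping is monotone in $\mu$ and vanishes at $\mu=0$ by symmetry. For all $\mu$ we therefore have

$$
|x|\ge e^{-C\zeta}\min(1,\beta|\mu|). \tag{24}
$$

With a large enough constant, condition (2) now forces $\beta|\mu|\le2^{-6M}$. This completes the proof of the theorem. ∎

In summary, the decrease of $T_c$ toward half filling, found in Ref. [1] within FLEX at one coupling, has an exact counterpart: $T_c$ tends to zero at every coupling and for every pairing symmetry. If the model superconducts at a temperature $T>0$, its doping must satisfy $|x|\ge\exp[-C(1+t/T)^8-C|U|/T]$. Any maximum of $T_c$ then lies at nonzero doping. A positive $T_c$ at $x=0$ in an approximate treatment of (1) cannot be a true transition temperature.

The result is an upper bound. It does not show that $T_c$ is positive anywhere, and it does not locate the maximum at $13\%$ or rule out the lifetime mechanism at such dopings. The proof also requires the pseudospin symmetry, which next-nearest-neighbor hopping breaks. The exponent $1/8$ comes from the factor $\xi^4$ in the norm estimate (9) and is probably not optimal, since for attractive $U$ one expects $T_c\sim1/\ln(1/|x|)$ [9,10].

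---

[1] S. Grabowski, M. Langer, J. Schmalian, and K. H. Bennemann, *Theory for Superconducting Properties of the Cuprates: Doping Dependence of the Electronic Excitations and Shadow States*, arXiv preprint (September 1995).

[2] M. Kitatani, N. Tsuji, and H. Aoki, Phys. Rev. B **92**, 085104 (2015); M. Kitatani, T. Schäfer, H. Aoki, and K. Held, Phys. Rev. B **99**, 041115 (2019).

[3] E. Gull, O. Parcollet, and A. J. Millis, Phys. Rev. Lett. **110**, 216405 (2013); L. Fratino, P. Sémon, G. Sordi, and A.-M. S. Tremblay, Sci. Rep. **6**, 22715 (2016).

[4] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[5] T. Hazra, N. Verma, and M. Randeria, Phys. Rev. X **9**, 031049 (2019). That bound uses the Nelson–Kosterlitz relation, which is not needed here.

[6] K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).

[7] B. Fauseweh, arXiv:2612.34872.

[8] T. Grover, arXiv:2612.19847.

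[9] A. M. Polyakov, Phys. Lett. B **59**, 79 (1975).

[10] R. T. Scalettar *et al.*, Phys. Rev. Lett. **62**, 1407 (1989); A. Moreo and D. J. Scalapino, Phys. Rev. Lett. **66**, 946 (1991); N. Dupuis, arXiv:cond-mat/0311374.

[11] OpenAI, *Exponential decay in two-dimensional classical O(n) models*, preprint, github.com/openai/math (2026). See also J. Ding, F. Huang, and P. Yang, arXiv:2611.04908.

[12] Y. R. Pei, arXiv:2611.01532. For related perturbations see C. Garban and N. de Montgolfier, arXiv:2610.16824.

[13] C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B **4**, 759 (1990).

[14] This is the filter of quantum belief propagation: M. B. Hastings, Phys. Rev. B **76**, 201102 (2007). The explicit kernel is given by A. Anshu, S. Arunachalam, T. Kuwahara, and M. Soleimanifar, Nat. Phys. **17**, 931 (2021).

[15] M. Aizenman and B. Simon, Commun. Math. Phys. **77**, 137 (1980).

[16] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972). For fermions see B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018).

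[17] M. B. Hastings, Phys. Rev. Lett. **93**, 126402 (2004).
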